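\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\DPP}{\mathsf{DPP}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\title{Computational thresholds for maximum likelihood estimation\\ of determinantal point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fitting a determinantal point process (DPP) by maximum likelihood is NP-hard on worst-case data. It has been hoped that the problem is benign when the data really come from a DPP. We study this question for two families of random, well-conditioned kernels on $N$ items, one dense and one bipartite. For a typical dense kernel, the expected log-likelihood has $2^{N^2/2-O(N)}$ spurious local maxima, each at constant Hellinger distance from the truth. In both families $N^2$ samples are necessary and, up to a logarithm, sufficient for maximum likelihood. A spectral algorithm recovers the kernel exactly from about $N^{5/2}$ samples in the dense case and $N^3$ in the bipartite case. We prove that these exponents are optimal for low-degree polynomials: below them, no polynomial of degree $N^\delta$ in the data improves asymptotically on an estimator that ignores the data, even if it need not output a DPP. Thus, in the low-degree model, learning a DPP has a statistical--computational gap, and we determine its exponents.
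\end{abstract}

\section{Introduction}

A determinantal point process (DPP) is a random subset whose inclusion probabilities are the principal minors of a matrix, called its kernel. These processes originate in the physics of fermions \cite{Mac75}. They are now a standard model for diversity in machine learning \cite{KT12}. In applications the kernel is fitted to data, usually by running a local method such as Expectation-Maximization \cite{GKFT14} or a fixed point iteration \cite{MS15} on a log-likelihood that is not concave.

Brunel, Moitra, Rigollet and Urschel \cite{BMRU17} asked whether this lack of concavity is harmless when the model is well specified. They found exponentially many saddle points of the expected log-likelihood and conjectured that there is no other suboptimal critical point. They proposed this as a route to computing the maximum likelihood estimator (MLE) efficiently.

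Two later results bear on this program. Friedman, Sturmfels and Zubkov \cite{FSZ23} refuted the conjecture by computing additional critical points for a $3\times3$ kernel. Grigorescu, Juba, Wimmer and Xie \cite{GJWX22} proved that maximizing the likelihood is NP-hard for adversarial data sets. Neither result says what happens for a typical kernel in high dimension, with data sampled from it.

On the algorithmic side, the method of moments of Urschel, Brunel, Moitra and Rigollet \cite{UBMR17} runs in polynomial time, but it needs enough samples to measure each cycle in a cycle basis separately. Estimators with good guarantees in Hellinger distance are known when running time is ignored \cite{Bar13}. Aaronson and Grewal \cite{AG23} asked for efficient learning in total variation in the setting of free fermions. Nietner \cite{Nie23} proved hardness for a larger class of fermionic distributions, by a construction that does not apply to DPPs.

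In this paper, we consider kernels with diagonal $1/2$ and off-diagonal entries of size $N^{-1/2}$ with random signs. The entries are supported on either the complete graph or the complete bipartite graph. We first show that the likelihood is far from benign even with infinite data: in the dense case, at least a quarter of all classes of sign patterns carry a spurious local maximum (Theorem~\ref{thm:land}). We then determine how many samples are needed to find the global one. Up to logarithmic factors, the answer is as follows.

\begin{center}
\begin{tabular}{lccc}
\hline
 & any estimator; & low-degree polynomials; & guarantee\\
 & attained by the MLE & attained in polynomial time & of \cite{UBMR17}\\
\hline
dense & $N^2$ & $N^{5/2}$ & $N^3$\\
bipartite & $N^2$ & $N^{3}$ & $N^4$\\
\hline
\end{tabular}
\end{center}

Our main result is the lower bound in the middle column (Theorem~\ref{thm:low}), which is matched by a spectral algorithm (Theorem~\ref{thm:spec}). Between the first two columns the MLE succeeds. But an efficient algorithm that computed it even approximately, or that learned the distribution in any other samplable form, would solve an estimation problem on which all low-degree polynomials fail (Proposition~\ref{prop:red} and Corollary~\ref{cor:mle}).

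The lower bound is unconditional, but it concerns polynomials of the data and not all polynomial time algorithms. Low-degree bounds are the standard evidence for hardness of average-case estimation problems \cite{HS17,KWB22,SW22}. They are not a proof of hardness, and there are constructed problems on which they mislead \cite{HW21}. We do not give a reduction from a standard complexity assumption.

Our proof starts from the cumulant bound of Schramm and Wein \cite{SW22} and conditions on the latent variables, as in \cite{EGV25}. For a DPP, the surviving cumulants are indexed by surfaces whose faces are cycles of the kernel. The exponents then come from Euler's formula, much as in the genus expansion of random matrix theory.

Section~\ref{sec:prelim} defines the two families. Section~\ref{sec:geom} describes the expected log-likelihood, and Section~\ref{sec:mle} gives the statistical and computational thresholds. Section~\ref{sec:open} lists open problems. The proofs are collected in Section~\ref{sec:proofs}.

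\subsubsection*{Notation.}
We write $[N]=\{1,\dots,N\}$. For a matrix $A$, $A_S$ is the principal submatrix indexed by $S$, and $\|A\|$ and $\|A\|_F$ are the operator and Frobenius norms. The entrywise product is $A\circ B$. A vector $x\in\{\pm1\}^N$ is identified with the corresponding diagonal matrix, and $x_S=\prod_{i\in S}x_i$. The uniform distribution on $\{\pm1\}^N$ is $u$, and $\|\cdot\|_p$ is the norm of $L^p(u)$. The Hellinger distance is defined by $h^2(P,Q)=1-\sum_x\sqrt{P(x)Q(x)}$. The letters $C,c$ denote positive constants, and $N$ is always assumed large enough.

\section{Determinantal point processes with random signs}\label{sec:prelim}

\subsection{Definitions}

Let $\cK$ be the set of real symmetric $N\times N$ matrices with eigenvalues in $[0,1]$. For $K\in\cK$, a random set $Z\subset[N]$ has law $\DPP(K)$ if $\PP[S\subset Z]=\det K_S$ for all $S$. We write $h(K,K')$ for the distance between two such laws.

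It is convenient to center the model. Put $M=2K-I$, and let $X_i=1$ if $i\in Z$ and $X_i=-1$ otherwise. By multilinearity of the determinant, $\E X_S=\det M_S$. The density of $X$ with respect to $u$ is therefore
\begin{equation}\label{eq:q}
q_M(x)=\det(I+xM)=\sum_{S\subset[N]}\det(M_S)\,x_S .
\end{equation}
Given independent observations $X^1,\dots,X^n$ from $\DPP(K^*)$, the log-likelihood and its expectation are, up to an additive constant,
\[
\hat\Psi(K)=\frac1n\sum_{t=1}^n\log q_M(X^t),\qquad \Psi(K)=\E\log q_M(X^1).
\]
In the interior of $\cK$, the map $K\mapsto L=K(I-K)^{-1}$ is a diffeomorphism. Statements about local maxima thus carry over to the parametrization by $L$ used in \cite{BMRU17}.

\subsection{Two families of kernels}

Let $G=([N],E)$ be either the complete graph, whose girth is $g=3$, or the complete bipartite graph with sides of size $N/2$, whose girth is $g=4$. For $\sigma\in\{\pm1\}^E$, let $\Sigma(\sigma)$ be the signed adjacency matrix. Fix a constant $\theta\in(0,1/32]$ and set
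\[
\mu=\frac{\theta}{\sqrt N},\qquad K_\sigma=\frac{I+\mu\Sigma(\sigma)}2,\qquad \Omega=\big\{\sigma:\|\Sigma(\sigma)\|\le8\sqrt N\big\}.
\]
The set $\Omega$ contains all but a fraction $e^{-N}$ of the sign vectors (Lemma~\ref{lem:omega}). A \emph{random} $\sigma$ is uniform on $\Omega$. Every $K_\sigma$ with $\sigma\in\Omega$ is irreducible and has eigenvalues in $[3/8,5/8]$. The graph and $\theta$ are known to the statistician, and constants may depend on $\theta$ unless we say otherwise.

\subsection{Identifiability}

Call $\sigma$ and $\tau$ \emph{equivalent} if $\Sigma(\tau)=x\Sigma(\sigma)x$ for some $x\in\{\pm1\}^N$. Equivalent vectors define the same DPP. Each class has $2^{N-1}$ elements, and $\Omega$ is a union of classes.

For a set $F$ of edges, let $\sigma_F=\prod_{e\in F}\sigma_e$. If $\Gamma$ is a cycle, then $\sigma_\Gamma$ depends only on the class of $\sigma$, and the signs of the $g$-cycles determine this class. A $g$-cycle $\Gamma$ is determined by its vertex set, and we write $X_\Gamma$ for the product of the $X_i$ over that set. Then
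\begin{equation}\label{eq:cyc}
\E[X_\Gamma\mid\sigma]=2\mu^3\sigma_\Gamma\quad(g=3),\qquad \E[X_\Gamma\mid\sigma]=2\mu^4(1-\sigma_\Gamma)\quad(g=4).
\end{equation}
Measuring one such sign on its own takes about $N^g$ samples. The question is how well the cycles can be pooled.

\section{Geometry of the expected log-likelihood}\label{sec:geom}

The efficiency of local search would follow, in spirit, from a weaker statement than Conjecture~12 of \cite{BMRU17}: that every local maximum of $\Psi$ is global. This fails for typical kernels, and on the largest possible scale.

\begin{theorem}\label{thm:land}
Let $g=3$, let $\theta$ be smaller than some absolute constant, and let $K^*=K_\sigma$ with $\sigma$ random. With probability at least $0.99$, the function $\Psi$ has at least $2^{\binom N2-N-1}$ local maxima on $\cK$ that define pairwise distinct DPPs. At each of them, the Hessian of $\Psi$ is negative definite, the kernel $K$ has eigenvalues in $[1/4,3/4]$, and $h(K,K^*)\ge c$.
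\end{theorem}

There are $2^{\binom N2-N+1}$ classes of sign patterns in total, and the proof finds a local maximum in at least a quarter of them. The reason is a mismatch of scales. Pairwise covariances confine each entry $M_{ij}$ to one of two wells, near $\pm\mu$. The longer cycles, which carry all the information about the signs, are too weak to move an entry from one well to the other.

\section{Maximum likelihood estimation}\label{sec:mle}

\subsection{The statistical threshold}

The first statement holds for every kernel. Its proof is the classical covering argument for maximum likelihood \cite{WS95}.

\begin{proposition}\label{prop:rate}
Let $K^*\in\cK$ and $r_n=N^2\log(nN)/n$. With probability $1-o(1)$, every $K\in\cK$ satisfies
\[
\hat\Psi(K)\le\hat\Psi(K^*)+Cr_n,\qquad h^2(K,K^*)\le\big(\hat\Psi(K^*)-\hat\Psi(K)\big)_++Cr_n .
\]
\end{proposition}

In particular, the MLE over $\cK$ is consistent in Hellinger distance once $n\gg N^2\log N$. For our two families, this sample size also allows exact recovery.

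\begin{theorem}\label{thm:stat}
If $n\ge CN^2\log N$, then for every $\sigma\in\Omega$, with probability $1-o(1)$, every maximizer of $\tau\mapsto\hat\Psi(K_\tau)$ over $\Omega$ is equivalent to $\sigma$. If $n=o(N^2)$ and $\sigma$ is random, then every estimator finds the class of $\sigma$ with probability $o(1)$.
\end{theorem}

\subsection{A spectral algorithm}

The idea is to recover the product of two rows of $\Sigma(\sigma)$ as a leading eigenvector. Fix a vertex $i\ne1$, on the same side as vertex $1$ if $g=4$. Let $V$ be the set of common neighbors of $1$ and $i$, and put $s_j=\sigma_{1j}\sigma_{ij}$ for $j\in V$. Write $\hat\E$ and $\hat\E'$ for the empirical means over two disjoint batches of data. Define a matrix $R$ indexed by $V$, with unit diagonal, by
\begin{equation}\label{eq:R}
R_{jk}=\frac{\hat\E[X_1X_jX_k]\;\hat\E'[X_iX_jX_k]}{4\mu^6}\quad(g=3),\qquad
R_{jk}=1-\frac{\hat\E[X_1X_iX_jX_k]}{2\mu^4}\quad(g=4).
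\end{equation}
By \eqref{eq:cyc}, $\E[R\mid\sigma]=ss^\top$ in both cases.

The algorithm splits the data into five equal batches and does the following for each such $i$.
\begin{enumerate}
\item Compute $R$ from the first two batches, and let $w$ be the sign vector of a leading eigenvector.
\item Compute a second copy $R'$ from the next two batches, and let $\hat s=\sgn(R'w)$.
\item If $g=3$, multiply $\hat s$ by the sign of the mean of $X_1X_i\sum_{j\in V}\hat s_jX_j$ over the last batch.
\item Set $\hat\sigma_{ij}=\hat s_j$ for $j\in V$.
\end{enumerate}
All edges at vertex $1$ receive the sign $+1$.

\begin{theorem}\label{thm:spec}
If $n\ge CN^{1+g/2}\log N$, then for every $\sigma\in\Omega$ the output $\hat\sigma$ is equivalent to $\sigma$ with probability $1-o(1)$.
\end{theorem}

\subsection{The low-degree threshold}

By a \emph{polynomial} we mean a real polynomial in the $nN$ variables $X^t_i$. Its coefficients are arbitrary and may depend on $G$ and $\theta$. In this subsection $\sigma$ is random and expectations are over both $\sigma$ and the data. We write $q_\sigma$ for the density \eqref{eq:q} of $\DPP(K_\sigma)$, and $\bar q=\E q_\sigma$.

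\begin{theorem}\label{thm:low}
Let $\log N\le D\le N^{1/8}$ and
\[
n\le N^{1+g/2}/D^{4g}.
\]
\begin{itemize}
\item[(i)] For every cycle $\Gamma$ of $G$ of length at most $D$ and every polynomial $f$ of degree at most $D$,
\[
|\E[f\sigma_\Gamma]|\le N^{-1/4}(\E f^2)^{1/2},\qquad\text{and hence}\qquad\E(f-\sigma_\Gamma)^2\ge1-N^{-1/2}.
\]
\item[(ii)] Let $\hat q$ be any estimator of the density such that $\hat q(x)$ is a polynomial of degree at most $D$ for each $x$. Then
\[
\E\|\hat q-q_\sigma\|_2^2\ge(1-o(1))\,\E\|\bar q-q_\sigma\|_2^2\ge c .
\]
\end{itemize}
\end{theorem}

For $n\le N^{1+g/2-\varepsilon}$ with $0<\varepsilon\le1$, this excludes all polynomials of degree at most $N^{\varepsilon/16}$. On the other side of the threshold, constant degree is enough. So the class of estimators in Theorem~\ref{thm:low} is rich enough to capture the spectral algorithm.

\begin{proposition}\label{prop:poly}
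Let $0<\varepsilon\le1$ and $n\ge N^{1+g/2+\varepsilon}$. For every $4$-cycle $\Gamma$ of $G$ there is a polynomial $f$ of degree $O(1/\varepsilon)$ with $\E(f-\sigma_\Gamma)^2=o(1)$.
\end{proposition}

Estimating cycle signs is not an artificial goal. Any method that learns the distribution solves this problem, whatever the form of its output.

\begin{proposition}\label{prop:red}
There are a constant $\eta>0$ and a polynomial time procedure with the following property. Let $\sigma\in\Omega$, and let $Q$ be any distribution within total variation distance $\eta$ of $\DPP(K_\sigma)$. Given the ability to sample from $Q$, the procedure finds the signs of $99\%$ of the $g$-cycles with probability at least $4/5$.
\end{proposition}

\begin{corollary}\label{cor:mle}
There is a constant $\gamma>0$ for which the following holds. Call $K\in\cK$ an approximate MLE if $\hat\Psi(K)\ge\max_{\cK}\hat\Psi-\gamma$.
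\begin{itemize}
\item[(i)] If $n\ge CN^{1+g/2}\log N$, an approximate MLE can be found in polynomial time with probability $1-o(1)$.
\item[(ii)] If $n\ge CN^2\log N$, then from any approximate MLE one can compute in polynomial time signs $\hat\sigma_\Gamma$ such that the average of $\E[\hat\sigma_\Gamma\sigma_\Gamma]$ over the $g$-cycles is at least $0.4$.
\end{itemize}
\end{corollary}

In the window $CN^2\log N\le n\le N^{1+g/2-\varepsilon}$, the correlation $0.4$ in (ii) should be compared with the bound $N^{-1/4}$ of Theorem~\ref{thm:low}.

\section{Conclusion and open problems}\label{sec:open}

For random well-conditioned kernels, the difficulty of maximum likelihood estimation lies in the signs. They create exponentially many local maxima, and this obstacle persists with infinite data. A spectral method avoids the obstacle, but only with polynomially more samples than the MLE needs, and low-degree polynomials cannot do better.

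The main open problem is to extend Theorem~\ref{thm:low} to all efficient algorithms under a standard assumption. A second question is whether $3$ is the largest exponent that occurs among well-conditioned kernels. Finally, we have not analyzed the trajectories of local methods. We expect that from a random start they converge to one of the maxima of Theorem~\ref{thm:land}.

\section{Proofs}\label{sec:proofs}

\subsection{Moment bounds}

\begin{lemma}\label{lem:omega}
If $\sigma$ is uniform on $\{\pm1\}^E$, then $\PP[\sigma\notin\Omega]\le e^{-N}$.
\end{lemma}

\begin{proof}
For a unit vector $v$, Hoeffding's inequality gives $\PP[|v^\top\Sigma v|>4\sqrt N]\le2e^{-4N}$. The sphere has a $1/4$-net with at most $9^N$ points, and $\|\Sigma\|$ is at most twice the maximum of $|v^\top\Sigma v|$ over this net. Finally $2\cdot9^Ne^{-4N}\le e^{-N}$.
\end{proof}

We use the hypercontractive inequality \cite[Chapter 9]{OD14}: for $p\ge2$,
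\begin{equation}\label{eq:hyp}
\Big\|\sum_Sa_Sx_S\Big\|_p^2\le\sum_S(p-1)^{|S|}|a_S|^2 .
\end{equation}
It extends to complex coefficients by separating real and imaginary parts. Let
\[
\cB=\big\{M\text{ symmetric}:\|M\|\le1/2,\ |M_{ij}|\le2\mu\text{ for all }i,j\big\},
\]
and write $\E_M$ for expectation under the density $q_M$.

\begin{lemma}\label{lem:mom}
Let $M,M'\in\cB$, with kernels $K,K'$. The following hold with absolute constants.
\begin{itemize}
\item[(i)] $\sum_{|S|=k}\det(M_S)^2\le(4e\theta^2)^k$ for all $k$. In particular, $\|q_M\|_2^2\le2$.
\item[(ii)] $\E_MT^2\le C\|T\|_2^2$ for every function $T$ on $\{\pm1\}^N$ of degree at most $4$.
\item[(iii)] $\sum_{|S|\le4}(\det M_S-\det M'_S)^2\le Ch^2(K,K')$.
\end{itemize}
\end{lemma}

\begin{proof}
Hadamard's inequality gives $\det(M_S)^2\le(4\mu^2k)^k$, and $\binom Nk\le(eN/k)^k$. This proves (i). By \eqref{eq:hyp}, $\E_MT^2\le\|q_M\|_2\|T\|_4^2\le81\sqrt2\,\|T\|_2^2$, which is (ii). For (iii), take $T=\sum_{|S|\le4}(\det M_S-\det M'_S)x_S$. By Cauchy--Schwarz and (ii),
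\[
\|T\|_2^2=\E_MT-\E_{M'}T\le2h(K,K')\big(\E_MT^2+\E_{M'}T^2\big)^{1/2}\le Ch(K,K')\|T\|_2 .\qedhere
\]
\end{proof}

\subsection{The derivatives of $\Psi$}

In this subsection and the next, constants do not depend on $\theta$, and $\theta$ is small enough. We regard $\Psi$ as the function $\Psi(M,M^*)=\E_{M^*}\log q_M$ on $\cB\times\cB$. The symbol $\partial_{ij}$ denotes the derivative in the single variable $M_{ij}=M_{ji}$.

Let $S\subset[N]$ with $|S|\le4$, and let $U=[N]\setminus S$. Let $y$ be the restriction of $x$ to $U$, and define the Schur complement
\[
M^S=M_S-M_{SU}(y+M_U)^{-1}M_{US}.
\]

\begin{lemma}\label{lem:schur}
For $M,M^*\in\cB$ and $i,j\in S$, we have $\|M^S\|\le1/2$ and $\big(\E_{M^*}|M^S_{ij}-M_{ij}|^6\big)^{1/6}\le C\theta\mu$.
\end{lemma}

\begin{proof}
For $v\in\mathbb R^S$, let $w=-(y+M_U)^{-1}M_{US}v$. Then $M$ maps $(v,w)$ to $(M^Sv,-yw)$. Hence $|M^Sv|^2+|w|^2\le(|v|^2+|w|^2)/4$, which gives the first claim.

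For the second, expand a bordered determinant:
\[
q_{M_U}(y)\,(M^S_{ij}-M_{ij})=\sum_{\emptyset\ne T\subset U}y_T\det\begin{pmatrix}0&M_{iT}\\M_{Tj}&M_T\end{pmatrix}.
\]
By Hadamard's inequality, the squares of the coefficients with $|T|=k$ sum to at most $4e(k+1)\mu^2(4e\theta^2)^k$. By \eqref{eq:hyp}, the right side has $L^{24}(u)$ norm at most $C\theta\mu$.

Next we bound negative moments of $q_{M_U}$. The function $\varphi(z)=\det(I+zyM_U)$ has no zero in $|z|<2$, and $\varphi(0)=1$. Let $\langle\cdot\rangle$ denote the average over the circle $|z|=3/2$. Then $\langle\log|\varphi|\rangle=0$, and the Poisson kernel of this circle at $z=1$ is at most $5$. Therefore $-\log\varphi(1)\le5\langle\log^+|\varphi|\rangle$. Jensen's inequality gives
\[
q_{M_U}(y)^{-24}\le1+\langle|\varphi|^{120}\rangle .
\]
The mean of the right side under $u$ is bounded, by \eqref{eq:hyp} and Lemma~\ref{lem:mom}(i). H\"older's inequality and $\|q_{M^*}\|_2\le\sqrt2$ complete the proof.
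\end{proof}

\begin{lemma}\label{lem:der}
Let $a,b$ be two entries of $M$ or $M^*$, and let $S$ be the set of their indices. On $\cB\times\cB$,
\begin{equation}\label{eq:cross}
|\partial_a\partial_b\Psi|\le C\mu^{2|S|-2}.
\end{equation}
Moreover, if $M^*=\mu\Sigma(\sigma)$ and $g=3$, then for $i\ne j$,
\begin{align}
\partial_{ii}\Psi&=-M_{ii}+O(\theta\mu),&\partial_{ij}\Psi&=2M_{ij}(\mu^2-M_{ij}^2-M_{ii}M_{jj})+O(\theta\mu^3),\label{eq:first}\\
\partial_{ii}^2\Psi&=-1+O(\theta),&\partial_{ij}^2\Psi&=2\mu^2-6M_{ij}^2-2M_{ii}M_{jj}+O(\theta\mu^2).\label{eq:second}
\end{align}
\end{lemma}

\begin{proof}
The Schur complement formula gives $q_M=q_{M_U}\,q_{M^S}$, where the last factor is evaluated at the coordinates in $S$. The same holds for $M^*$. Hence
\[
\Psi(M,M^*)=\E_{M^*}\log q_{M_U}+\E_{M^*}\psi(M^S,M^{*S}),\qquad\psi(A,A^*)=\E_{A^*}\log q_A ,
\]
where $\psi$ is a function of two $|S|\times|S|$ matrices. The first term, the law of the coordinates in $U$, and the differences $M^S-M_S$ and $M^{*S}-M^*_S$ do not depend on the entries in $S\times S$. So a derivative of $\Psi$ in these entries is the expectation of the same derivative of $\psi$.

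The function $\psi$ is analytic for $\|A\|<1$. Expand $q_{A^*}$ by \eqref{eq:q} and use $\log q_A=\sum_k(-1)^{k+1}\Tr(xA)^k/k$. In each monomial of the product, the exponent of $x_v$ is half the number of occurrences of $v$ as a row or column index. Averaging over $x$ keeps only even exponents. Thus, in a monomial of $\psi$, every index that occurs does so at least four times. A monomial involving all of $S$ then has degree at least $2|S|$, so $\partial_a\partial_b\psi$ vanishes to order $2|S|-2$ at the origin. Taylor's theorem on $\{\|A\|,\|A^*\|\le1/2\}$ and Lemma~\ref{lem:schur} give \eqref{eq:cross}.

For $|S|=1$, we have $\partial_A\psi=(A^*-A)/(1-A^2)$. For $|S|=2$, write $A$ with diagonal $\alpha,\beta$ and off-diagonal entry $t$. Then $q_A=(1+\alpha x_1)(1+\beta x_2)-t^2x_1x_2$. Expanding the logarithm, the terms of $\psi$ that involve $t$ are
\[
t^2\big(t^{*2}-(\alpha^*-\alpha)(\beta^*-\beta)\big)-t^4/2+\text{terms of degree at least }5 .
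\]
Differentiating and applying Lemma~\ref{lem:schur}, with $\mu\le\theta$, gives \eqref{eq:first} and \eqref{eq:second}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:land}}

Let $\sigma,\tau$ be independent and uniform on $\Omega$, and let $M^*=\mu\Sigma(\sigma)$. We look for a local maximum in the compact convex set
\[
\cB_\tau=\big\{M\in\cB:|M_{ii}|\le\mu/10\text{ and }|M_{ij}-\mu\tau_{ij}|\le\mu/10\text{ for all }i\ne j\big\}.
\]

\emph{Step 1: concavity.} Let $\|\Delta\|_*^2=\sum_i\Delta_{ii}^2+\mu^2\sum_{i<j}\Delta_{ij}^2$. By \eqref{eq:second}, $\partial_{ij}^2\Psi\le-2\mu^2$ on $\cB_\tau$. Give weight $w_a=1$ to the diagonal entries and $w_a=1/\theta$ to the others. By \eqref{eq:cross} and $N\mu^2=\theta^2$, the sum $\sum_{b\ne a}|\partial_a\partial_b\Psi|\,w_b/w_a$ is at most $C\theta$ when $a$ is diagonal, and at most $C\theta\mu^2$ otherwise. Using $2|\Delta_a\Delta_b|\le\Delta_a^2w_b/w_a+\Delta_b^2w_a/w_b$, we get
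\begin{equation}\label{eq:conc}
\mathrm d^2\Psi(\Delta,\Delta)\le-\tfrac12\|\Delta\|_*^2\qquad\text{on }\cB_\tau .
\end{equation}
Also, by \eqref{eq:first}, whenever an entry of $M\in\cB_\tau$ is at an endpoint of its allowed interval, the corresponding partial derivative points strictly into the interval.

\emph{Step 2: a point with small gradient.} For $\lambda\in[0.9,1.1]$, let $M^0=\lambda\mu\Sigma(\tau)$. It lies in $\cB_\tau$ and $\|M^0\|\le0.3$. Put $y_{ij}=\tau_{ij}\partial_{ij}\Psi(M^0,M^*)$ and $y_{ii}=\partial_{ii}\Psi(M^0,M^*)$.

By symmetry, $\E y_{ij}$ does not depend on the pair $i\ne j$. By Step 1 it is positive at $\lambda=0.9$ and negative at $\lambda=1.1$. Choose $\lambda$ so that it vanishes. Also $\E y_{ii}=0$, since $y_{ii}$ changes sign when $(\sigma,\tau)$ is replaced by $(-\sigma,-\tau)$.

The variable $y_{ij}$ depends only on the classes of $\sigma$ and $\tau$. Its law is therefore unchanged if we condition on $\sigma_{ij}=\tau_{ij}=1$. Any two pairs $(\sigma,\tau)$ of this kind give points of $\cB\times\cB$ that are joined by a segment. By \eqref{eq:cross}, $y_{ij}$ is $1$-Lipschitz on these pairs for a weighted Hamming distance. The weight of an edge is $C\mu^5$ if it meets $\{i,j\}$, and $C\mu^7$ otherwise.

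Extend $y_{ij}$ to a $1$-Lipschitz function of all the remaining signs and apply the Efron--Stein inequality. Conditioning on $\Omega\times\Omega$ at most doubles the variance. Thus
\[
\E y_{ij}^2\le C(N\mu^{10}+N^2\mu^{14})\le C\theta^2\mu^8 .
\]
In the same way, with weights $C\mu^3$ and $C\mu^5$, we get $\E y_{ii}^2\le C\theta^2\mu^4$. Hence $\rho^2=\sum_iy_{ii}^2+\mu^{-2}\sum_{i<j}y_{ij}^2$ satisfies $\E\rho^2\le C\theta^4\mu^2$.

\emph{Step 3: the maximizer is interior.} Let $M$ maximize $\Psi$ over $\cB_\tau$, and let $\Delta=M-M^0$. By \eqref{eq:conc},
\[
0\le\Psi(M,M^*)-\Psi(M^0,M^*)\le\rho\|\Delta\|_*-\tfrac14\|\Delta\|_*^2 .
\]
So $\|\Delta\|_F\le\sqrt2\|\Delta\|_*/\mu\le6\rho/\mu$. With probability at least $1-C\theta^4$, this is at most $0.1$, and then $\|M\|\le0.4$. The norm constraint is thus inactive. By the last remark of Step 1, no constraint on an entry is active either. So $M$ is a local maximum among all symmetric matrices, and its Hessian is negative definite.

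\emph{Step 4: distance and counting.} For a triangle $\Gamma$ with vertex set $S$, the constraints of $\cB_\tau$ give
\[
\tau_\Gamma\det M_S\ge\big(2\cdot0.9^3-3\cdot0.1\cdot1.1^2-0.1^3\big)\mu^3\ge\mu^3 .
\]
So inequivalent $\tau$ yield distinct DPPs. For independent uniform signs, the variables $\sigma_\Gamma\tau_\Gamma$ are uniform and pairwise independent. By Chebyshev's inequality and Lemma~\ref{lem:omega}, with probability $1-o(1)$ at least a quarter of the triangles have $\sigma_\Gamma\ne\tau_\Gamma$. Lemma~\ref{lem:mom}(iii) then gives $h^2(K,K^*)\ge cN^3\mu^6=c\theta^6$.

For small $\theta$, the conclusions of Steps 3 and 4 hold together with probability at least $0.995$. By Markov's inequality, with probability at least $0.99$ over $\sigma$ they hold for half of the $\tau\in\Omega$. These are at least $2^{|E|-2}$ sign vectors, which lie in at least $2^{|E|-N-1}$ classes. \qed

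\subsection{Proof of Proposition~\ref{prop:rate}}

Let $\delta=1/(4nN)$. Let $\mathcal N$ be a $\delta$-net in operator norm of $\{M\text{ symmetric}:\|M\|\le1\}$ after replacing $\delta$ by $\delta^2$; that is, every such $M$ is within $\delta^2$ of a point of $\mathcal N$. We may take $\mathcal N$ inside this set, with $\log|\mathcal N|\le CN^2\log(nN)$.

Given $M$, let $M_\delta=(1-2\delta)M$ and choose $M'\in\mathcal N$ within $\delta^2$ of $M_\delta$. By \eqref{eq:q}, flipping each coordinate independently with probability $\delta$ turns $q_M$ into $q_{M_\delta}$. So $q_{M_\delta}\ge(1-\delta)^Nq_M$. Since $\|(I+xM_\delta)^{-1}\|\le1/\delta$, we also have $q_{M'}\ge(1-\delta)^Nq_{M_\delta}$. Therefore $q_{M'}\ge(1-\frac1{2n})q_M$, which implies
\[
\hat\Psi(K')\ge\hat\Psi(K)-1/n,\qquad h^2(K,K')\le1/(2n).
\]

For a fixed $K'$,
\[
\E e^{\frac n2(\hat\Psi(K')-\hat\Psi(K^*))}=\big(1-h^2(K',K^*)\big)^n\le e^{-nh^2(K',K^*)}.
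\]
By Markov's inequality and a union bound, with probability at least $1-e^{-N^2}$ all points of the net satisfy
\[
\hat\Psi(K')-\hat\Psi(K^*)+2h^2(K',K^*)\le Cr_n .
\]
Both claims follow, since $h^2(K,K^*)\le2h^2(K',K^*)+1/n$. \qed

\subsection{Proof of Theorem~\ref{thm:stat}}

Let $\tau\in\Omega$. Let $d$ be the least number of edges on which a vector equivalent to $\tau$ differs from $\sigma$. Let $k$ be the number of $g$-cycles with $\tau_\Gamma\ne\sigma_\Gamma$. We compare $k$ and $d$ by the averaging argument of Linial and Meshulam \cite{LM06}.

If $g=3$, fix a vertex and choose the representative of $\tau$ that agrees with $\sigma$ on all edges at this vertex. The remaining disagreements correspond to the disagreeing triangles through the vertex, so there are at least $d$ such triangles. Summing over vertices gives $3k\ge Nd$. If $g=4$, do the same with the two endpoints of an edge. This gives $4k\ge(N/2)^2d$.

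In both cases, \eqref{eq:cyc} and Lemma~\ref{lem:mom}(iii) give $h^2(K_\tau,K_\sigma)\ge ck\mu^{2g}\ge cd/N^2$. Hence
\[
\PP[\hat\Psi(K_\tau)\ge\hat\Psi(K_\sigma)]\le(1-h^2)^n\le e^{-cnd/N^2}.
\]
At most $N^{2d}$ classes lie at distance $d$. A union bound over $d\ge1$ proves the first claim.

For the second, the Kullback--Leibler divergence of $\DPP(K_\sigma)$ from $u$ is at most $\log\|q_\sigma\|_2^2\le\log2$. So the mutual information between $\sigma$ and the data is at most $n\log2$. The class of $\sigma$ is uniform among at least $2^{|E|-N}$ classes. By Fano's inequality, the probability of success is at most $(n+1)/(|E|-N)=o(1)$. \qed

\subsection{Proofs of Theorem~\ref{thm:spec} and Proposition~\ref{prop:poly}}

Fix $\sigma\in\Omega$ and a constant $a\ge1$. Constants in this subsection may depend on $a$.

\begin{lemma}\label{lem:bern}
Let $S,V\subset[N]$. Let $H$ be a fixed symmetric matrix indexed by $V$ with entries bounded by $b$, and let $w\in\{\pm1\}^V$ be fixed. Let $W_{jk}=X_SX_jX_kH_{jk}$, and let $\Delta=\hat\E W-\E W$ for a batch of size $m\ge N\log N$. With probability at least $1-N^{-a}$,
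\[
\max\big(\|\Delta\|,\ \max_j|(\Delta w)_j|\big)\le Cb\sqrt{N\log N/m}.
\]
\end{lemma}

\begin{proof}
The matrix $B=(\E X_jX_k)_{j,k\in V}=I-(M\circ M)_V$ has norm at most $2$. We have $\|W\|\le Nb$ and $\E W^2=H^2\circ B$. Since $H^2$ is positive semidefinite, Schur's inequality gives $\|H^2\circ B\|\le\|B\|\max_j(H^2)_{jj}\le2Nb^2$. The matrix Bernstein inequality \cite{Tro12} bounds $\|\Delta\|$ by $C(b\sqrt{N\log N/m}+Nb\log N/m)$, and the first term dominates. Likewise $|(Ww)_j|\le Nb$ and $\E(Ww)_j^2\le2Nb^2$, so the scalar Bernstein inequality gives the second bound.
\end{proof}

Let $\lambda=N^{1+g/2}\log N/n\le1$. We claim that for fixed $w$, with probability at least $1-3N^{-a}$,
\begin{equation}\label{eq:Rconc}
\max\big(\|R-ss^\top\|,\ \max_j|((R-ss^\top)w)_j|\big)\le CN\sqrt\lambda .
\end{equation}

For $g=4$, apply Lemma~\ref{lem:bern} with $S=\{1,i\}$ and with $H$ equal to $1/(2\mu^4)$ off the diagonal and zero on it.

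For $g=3$, write $R=I+Y\circ Y'$. Here $Y_{jk}=\hat\E[X_1X_jX_k]/(2\mu^3)$ and $Y'_{jk}=\hat\E'[X_iX_jX_k]/(2\mu^3)$ off the diagonal, and both diagonals are zero. Then
\[
R-ss^\top=(Y-\E Y)\circ\E Y'+Y\circ(Y'-\E Y').
\]
Apply Lemma~\ref{lem:bern} to the first term with $H=\E Y'/(2\mu^3)$. Apply it to the second, conditionally on $Y$, with $H=Y/(2\mu^3)$. By Hoeffding's inequality, the entries of $Y$ are at most $1+CN^{3/2}\sqrt{\log N/n}$ with probability at least $1-N^{-a}$. The total error is at most
\[
C\big(N^2\sqrt{\log N/n}+N^{7/2}\log N/n\big)=C\big(N^{3/4}\sqrt\lambda+N\lambda\big),
\]
which proves \eqref{eq:Rconc}.

\paragraph{Proof of Theorem~\ref{thm:spec}.}
Take $a=2$, and take $n$ large enough that the bound in \eqref{eq:Rconc} is at most $|V|/16$. A leading unit eigenvector $v$ of $R$ then satisfies $\langle v,s\rangle^2\ge(7/8)|V|$. So $v$ is within squared distance $1/4$ of $\pm s/\sqrt{|V|}$. Its sign vector $w$ differs from $\pm s$ in at most $|V|/4$ places, and hence $|\langle w,s\rangle|\ge|V|/2$.

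Since $R'$ is independent of $w$, \eqref{eq:Rconc} shows that each coordinate of $R'w$ is within $|V|/16$ of $s_j\langle s,w\rangle$. Hence $\hat s=\pm s$. If $g=4$, this gives $\hat\sigma_{ij}=\pm\sigma_{1j}\sigma_{ij}$ with a sign that depends only on $i$, so $\hat\sigma$ is equivalent to $\sigma$.

If $g=3$, then before Step 3 we have $\hat s_j=\epsilon\,\sigma_{1i}\sigma_{1j}\sigma_{ij}$ for some sign $\epsilon$. The statistic in Step 3 has mean $2\mu^3(N-2)\epsilon$, which is of order $N^{-1/2}$. By Bernstein's inequality, its error is at most $C\sqrt{N\log N/n}\le CN^{-3/4}$ with probability at least $1-N^{-2}$. So Step 3 removes $\epsilon$, and $\hat\sigma_{ij}=\sigma_{1i}\sigma_{1j}\sigma_{ij}$. This is again equivalent to $\sigma$. A union bound over $i$ completes the proof. \qed

\paragraph{Proof of Proposition~\ref{prop:poly}.}
Let $k=\lceil3/\varepsilon\rceil$. The entries of $R^k/|V|^{k-1}$ are polynomials of degree at most $6k$. Write $R/|V|=P+\Delta$, where $P=ss^\top/|V|$ is a projection of rank one. On the event \eqref{eq:Rconc}, $\|\Delta\|\le N^{-\varepsilon/3}$.

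Every term in the expansion of $(P+\Delta)^k-P$, except $\Delta^k$, has rank at most one and norm at most $\|\Delta\|$. Therefore
\[
\frac1{|V|}\big\|R^k/|V|^{k-1}-ss^\top\big\|_F\le\sqrt N\,\|\Delta\|^k+2^k\|\Delta\|=o(1).
\]
The left side is always at most $N^{Ck}$, so the complementary event is negligible in mean square if $a$ is large enough. For $j\ne l$, the entry $s_js_l$ is the sign of the $4$-cycle $(1,j,i,l)$. By symmetry of the law of $\sigma$, all these entries have the same mean squared error, which is thus $o(1)$. Every $4$-cycle has this form after relabeling. \qed

\subsection{Proof of Theorem~\ref{thm:low}}

Let $F$ be a nonempty union of vertex-disjoint cycles of $G$ with $|F|\le D$. Let $\Pi$ be the orthogonal projection, in $L^2$ of the joint law of $\sigma$ and the data, onto the polynomials of degree at most $D$. We prove that
\begin{equation}\label{eq:goal}
\E(\Pi\sigma_F)^2\le N^{1-g/2}\le N^{-1/2}.
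\end{equation}
Part (i) is the case of a single cycle.

\subsubsection*{Reduction to cumulants.}
For $\beta\subset[n]\times[N]$, let $X^\beta=\prod_{(t,i)\in\beta}X_i^t$. Let $\kappa_\beta$ be the joint cumulant of $\sigma_F$ and the variables $X_i^t$ with $(t,i)\in\beta$. The next lemma adapts the method of \cite{SW22}.

\begin{lemma}\label{lem:sw}
$\E(\Pi\sigma_F)^2\le\sum_{|\beta|\le D}4^{|\beta|}\kappa_\beta^2$.
\end{lemma}

\begin{proof}
Let $M=\mu\Sigma(\sigma)$. Since $\|2M\|\le1$, we may draw $Y^1,\dots,Y^n$ independently from $q_{2M}$. Independently for each $(t,i)$, let $X_i^t$ equal $Y_i^t$ with probability $1/2$, and an independent uniform sign $\xi_i^t$ otherwise. The moments of $X^t$ given $\sigma$ are $2^{-|S|}\det(2M_S)=\det M_S$, so the data have the correct law.

Let $f=\sum_{|\alpha|\le D}f_\alpha X^\alpha$, and put $w_\beta=\sum_{\alpha\supset\beta}f_\alpha\E X^{\alpha\setminus\beta}$. Then $\E[f\mid\xi]=\sum_\beta2^{-|\beta|}w_\beta\,\xi^\beta$. By Jensen's inequality, $\E f^2\ge\sum_\beta4^{-|\beta|}w_\beta^2$.

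In the moment--cumulant formula, isolate the block that contains $\sigma_F$. This gives $\E[\sigma_FX^\alpha]=\sum_{\beta\subset\alpha}\kappa_\beta\,\E X^{\alpha\setminus\beta}$. Hence $\E[f\sigma_F]=\sum_{|\beta|\le D}\kappa_\beta w_\beta$, and Cauchy--Schwarz concludes.
\end{proof}

\subsubsection*{Expansion in cycles.}
Condition on $\sigma$. The moments of one observation are $\det M_S$. Splitting permutations into cycles shows that the cumulant of $(X_i^t)_{i\in S}$ is the sum of $\sgn(\omega)\prod_{i\in S}M_{i\omega(i)}$ over the cyclic permutations $\omega$ of $S$. For $|S|\le2$ this does not depend on $\sigma$. A conditional cumulant vanishes if it involves two different observations, or $\sigma_F$ together with any other variable.

The law of total cumulance \cite{Bri69} expresses $\kappa_\beta$ as a sum, over partitions of the variables, of joint cumulants of the conditional cumulants of the blocks. A joint cumulant with a constant argument and at least one other argument is zero. Hence, for $|\beta|=\ell\ge1$,
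\begin{equation}\label{eq:exp}
\kappa_\beta=\mu^\ell\sum_\omega\sgn(\omega)\,\kappa(\omega),\qquad\kappa(\omega)=\kappa(\sigma_F,\sigma_{\Gamma_1},\dots,\sigma_{\Gamma_k}).
\end{equation}
The sum is over the permutations $\omega$ of $\beta$ each of whose cycles stays within one observation and traces a cycle of $G$. These cycles of $G$ are $\Gamma_1,\dots,\Gamma_k$. Their total length is $\ell$, so $gk\le\ell$.

Let $\kappa_0(\omega)$ be the same cumulant when $\sigma$ is uniform on $\{\pm1\}^E$. A joint cumulant of $m$ variables is a combination of products of at most $m$ moments, with coefficients of total absolute value at most $m^m$. Conditioning on $\Omega$ changes each moment by at most $2e^{-N}$. Since $m=k+1\le\ell$,
\begin{equation}\label{eq:k0}
|\kappa_0(\omega)|\le\ell^\ell,\qquad|\kappa(\omega)-\kappa_0(\omega)|\le2\ell^{\ell+1}e^{-N}.
\end{equation}
Moreover, $\kappa_0(\omega)=0$ unless the list $F,\Gamma_1,\dots,\Gamma_k$ has both of the following properties.
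\begin{itemize}
\item[(a)] Every edge belongs to an even number of members of the list.
\item[(b)] The list cannot be split into two nonempty parts that have no edge in common.
\end{itemize}
Indeed, if (a) fails, flipping the sign of one edge preserves the law and negates the cumulant. If (b) fails, the arguments split into two independent groups.

\subsubsection*{Counting vertices.}
Under (a) and (b), the members of the list can be glued along their edges into a connected closed surface. The next lemma is Euler's inequality for this surface.

\begin{lemma}\label{lem:euler}
Under (a) and (b), the cycles $\Gamma_1,\dots,\Gamma_k$ visit at most $\ell/2-k+1-g/2$ vertices outside $F$.
\end{lemma}

\begin{proof}
Let $H$ be the union of the members of the list, with $v_H$ vertices, $e_H$ edges and $c_H$ components. Let $m_e$ be the number of members containing the edge $e$. For each edge $e$ of $H$, group these members into $m_e/2$ pairs, which we call links. The links form a multigraph on the $k+1$ members.

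This multigraph has no bridge. If a link at $e$ were a bridge, the sum modulo $2$ of the members on one side of it would be the single edge $e$. That is impossible, since every member has all its degrees even.

Choose the links so that the multigraph has as few components as possible. If it were disconnected, (b) would give an edge with two links $\{A,A'\}$ and $\{B,B'\}$ in different components. Neither is a bridge, so replacing them by $\{A,B\}$ and $\{A',B'\}$ would merge the two components. Hence the multigraph is connected.

Work over $\mathbb F_2$ with one unknown $z_A$ for each member $A$. The equations $z_A+z_{A'}=0$, one for each link, have rank $k$. Let $r$ be the rank of the equations $\sum_{A\ni e}z_A=0$, one for each edge. Adding to the latter system all but one of the link equations at each edge makes the two systems equivalent. Therefore
\[
r\ge k-\sum_e\Big(\frac{m_e}2-1\Big)=k-\frac{\ell+|F|}2+e_H .
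\]
On the other hand, $r$ is the dimension of the span of the members, which lies in the cycle space of $H$. So $r\le e_H-v_H+c_H$. Combining the two bounds,
\[
v_H\le\frac{\ell+|F|}2-k+c_H .
\]
Let $c_F\ge1$ be the number of cycles in $F$. By (b), $c_H\le c_F$. Also $F$ has $|F|\ge gc_F$ vertices. Thus $v_H-|F|\le\ell/2-k-c_F(g/2-1)$, which proves the lemma.
\end{proof}

\subsubsection*{Summation.}
Fix $\ell\le D$ and $k$. A pair $(\beta,\omega)$ with $\kappa_0(\omega)\ne0$ is specified by four choices:
\begin{itemize}
\item the lengths of the cycles, in at most $2^\ell$ ways;
\item the observation that carries each cycle, in at most $n^k$ ways;
\item for each of the $\ell$ positions, either a vertex of $F$ or a placeholder for a new vertex, in at most $(|F|+\ell)^\ell\le(2D)^\ell$ ways;
\item the new vertices themselves, in at most $N^{\ell/2-k+1-g/2}$ ways by Lemma~\ref{lem:euler}.
\end{itemize}
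The sum in \eqref{eq:exp} has at most $\ell^\ell$ terms, so
\[
\kappa_\beta^2\le2\mu^{2\ell}\ell^\ell\sum_\omega\big(\kappa_0(\omega)^2+(\kappa(\omega)-\kappa_0(\omega))^2\big).
\]
Using \eqref{eq:k0} and $4\mu^2\le1/(64N)$, the terms $\kappa_0(\omega)^2$ contribute to the bound of Lemma~\ref{lem:sw} at most
\[
2N^{1-g/2}\sum_{\ell\le D}\ \sum_{k\le\ell/g}\Big(\frac{D^4}{16\sqrt N}\Big)^\ell\Big(\frac nN\Big)^k .
\]
By assumption, $n/N\le(\sqrt N/D^4)^g$ and $\sqrt N/D^4\ge1$. So $(n/N)^k\le(\sqrt N/D^4)^\ell$, and the display is at most
\[
2N^{1-g/2}\sum_{\ell\ge3}\ell\,16^{-\ell}\le\tfrac12N^{1-g/2}.
\]
There are at most $(nN)^\ell$ pairs $(\beta,\omega)$ of size $\ell$ in all. By \eqref{eq:k0}, the remaining terms contribute at most $e^{CD\log N-2N}$. Finally, $\kappa_\emptyset^2=(\E\sigma_F)^2\le4e^{-2N}$. This proves \eqref{eq:goal}.

\subsubsection*{Density estimation.}
The Fourier coefficients of $\hat q$ are polynomials of degree at most $D$. Let $T_S=\det M_S-\E\det M_S$. By \eqref{eq:q} and Parseval's identity,
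\[
\E\|\hat q-q_\sigma\|_2^2\ge\sum_S\E T_S^2-\sum_S\E(\Pi T_S)^2,\qquad\sum_S\E T_S^2=\E\|\bar q-q_\sigma\|_2^2 .
\]
By \eqref{eq:cyc}, the $g$-cycles alone give $\sum_S\E T_S^2\ge cN^g\mu^{2g}\ge c$. It remains to show that $\sum_S\E(\Pi T_S)^2=o(1)$.

Let $k_0=\lfloor\log\log N\rfloor\le D$. By Lemma~\ref{lem:mom}(i), the sets with $|S|>k_0$ contribute $o(1)$. If $|S|=k\le k_0$, then $\det M_S$ is a constant plus at most $k!$ terms $\pm\mu^k\sigma_F$, with $F$ as in \eqref{eq:goal}. Centering can only decrease the norm of a projection by $\Pi$, so $\E(\Pi T_S)^2\le k!^2\mu^{2k}N^{-1/2}$. These sets contribute at most $N^{-1/2}\sum_{k\le k_0}k!=o(1)$. This proves (ii). \qed

\subsection{Proofs of Proposition~\ref{prop:red} and Corollary~\ref{cor:mle}}

We use the following result on robust mean estimation \cite[Theorem 3.2]{DKK17}. Suppose that a distribution on $\mathbb R^d$ has covariance at most $vI$. Take $\Theta(d\log d/\eta)$ samples from it, of which a fraction $\eta$, smaller than an absolute constant, is replaced arbitrarily. Then a polynomial time algorithm estimates the mean within $C\sqrt{v\eta}$ in Euclidean norm, with probability at least $9/10$.

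By Lemma~\ref{lem:mom}(ii), the vector $(X_\Gamma)$ indexed by the $g$-cycles has covariance at most $CI$ under $\DPP(K_\sigma)$. Samples from $Q$ can be coupled with samples from $\DPP(K_\sigma)$ so that, with probability $1-o(1)$, at most a fraction $2\eta$ of them differ. We can therefore estimate the mean of this vector with squared error $C\eta$, with probability at least $4/5$.

Round each coordinate to the nearer of the two values allowed by \eqref{eq:cyc}. Each wrong sign accounts for a squared error of at least $4\mu^{2g}$. There are at least $cN^g$ cycles, so the fraction of wrong signs is at most $C\eta$. This is below $1\%$ for small $\eta$, which proves Proposition~\ref{prop:red}.

For Corollary~\ref{cor:mle}, take $\gamma=\eta^2/4$. Take the constant in the sample size large enough that the term $Cr_n$ in Proposition~\ref{prop:rate} is at most $\gamma$. Then, with probability $1-o(1)$, $K_\sigma$ is an approximate MLE, and (i) follows from Theorem~\ref{thm:spec}.

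On the same event, every approximate MLE $K$ satisfies $h^2(K,K_\sigma)\le2\gamma$. It is therefore within total variation distance $\sqrt2\,h\le\eta$ of the truth. A DPP can be sampled in polynomial time \cite{HKPV06}, so Proposition~\ref{prop:red} applies. The average correlation is at least $0.8\cdot0.98-0.2-o(1)\ge0.4$, which is (ii). \qed

\end{document}
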